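\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\ad}{ad}
\newcommand{\bt}{\mathbf t}
\newcommand{\bs}{\mathbf s}
\newcommand{\btau}{\boldsymbol\tau}
\newcommand{\PP}{\mathcal P}
\newcommand{\g}{\mathfrak g}
\newcommand{\no}[1]{{:}#1{:}}

\title{Two-matrix integrals with arbitrary Vandermonde exponents: fermionic construction, bilinear hierarchy and the limits of integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harnad and Orlov proved that the $2N$-fold integral of $\Delta_N(x)\Delta_N(y)$ against an arbitrary deformed measure is a fermionic expectation value, and a $\tau$-function of the two-component Toda lattice. This is extended to $\Delta_N(x)^a\Delta_N(y)^b$. The integrals are characterized by a bilinear hierarchy, which is the Toda hierarchy when $a=b=1$. It is then proved that for no other exponents do they satisfy a polynomial differential-difference equation in the positive times and in $N$ whose order is bounded independently of $N$ and which holds for all measures. The least possible order grows like $\log^2N$. Among Coulomb gases at real inverse temperature $\beta>0$, equations of bounded order exist exactly for $\beta=2$ in the plane and for $\beta=1,2,4$ on the line. For even $\beta\ge6$ on the line, the least order is asymptotic to $\frac{3}{2\pi^2}\log^2N$.
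\end{abstract}

\section{Introduction}

Fix positive integers $a,b$ with $a+b$ even, and a complex measure $d\mu(x,y)$ for which all Laurent polynomials are integrable. We study the integrals
\begin{equation}\label{Z}
Z_N=N!\,\tau_N=\int\Delta_N(x)^a\Delta_N(y)^b\prod_{i=1}^N\rho_1(x_i)\rho_2(y_i)\,d\mu(x_i,y_i),
\end{equation}
where $\Delta_N(x)=\prod_{i<j}(x_i-x_j)$ and the deformation factors are
\[
\rho_\alpha(z)=z^{n_\alpha}e^{V(z,\bt^{(\alpha)})+V(z^{-1},\bar\bt^{(\alpha)})},\qquad
V(z,\bt^{(\alpha)})=\sum_{k\ge1}t^{(\alpha)}_kz^k,\qquad \alpha=1,2.
\]
The four sequences of times are formal variables, and $n_1,n_2\in\mathbb Z$. We write $\bs=(\bt,n_1,n_2,\bar\bt)$ for all these parameters, and put $\tau_0=1$ and $\tau_N=0$ for $N<0$. (If $a+b$ were odd, $Z_N$ would vanish for $N\ge2$.)

For $a=b=1$ these are the eigenvalue integrals of two-matrix models. Harnad and Orlov \cite{HO1} expressed them as vacuum expectation values of two-component fermions. They deduced that, for every $\mu$, the integrals give a $\tau$-function of the two-component Toda lattice (TL) hierarchy \cite{UT}, and they expanded them in Schur functions. Other exponents arise in Coulomb gases and in the norms of Laughlin states. We refer to (\ref{Z}) as case (I), and also consider, for real $\beta>0$:
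\begin{itemize}
\item[(II)] the gas in the plane, with interaction $|\Delta_N(z)|^\beta$, where $x=z$, $y=\bar z$ and $a=b=\beta/2$;
\item[(III)] the gas on the real line, with interaction $|\Delta_N(x)|^\beta$, where $a=\beta$ and the variables $y$, $\bt^{(2)}$ are absent.
\end{itemize}
Our aim is to determine how far the result of \cite{HO1} extends to these integrals.

In Section \ref{sec2} we extend it to all exponents in case (I). Take a second set of parameters $\bs'$, with factors $\rho'_\alpha$, and put
\[
D^{(\alpha)}_k=\partial/\partial t^{(\alpha)}_k-\partial/\partial t'^{(\alpha)}_k,\qquad
\tilde D^{(\alpha)}=(D_1^{(\alpha)},\tfrac12D_2^{(\alpha)},\tfrac13D_3^{(\alpha)},\dots).
\]
Let $s_{L\times L'}$ be the Schur function of the rectangle with $L$ rows and $L'$ columns, and define
\begin{equation}\label{T}
T_{L,L'}=s_{L\times L'}(\tilde D^{(1)})^{a-1}\,s_{L\times L'}(\tilde D^{(2)})^{b-1}\;\tau_L(\bs)\,\tau_{L'}(\bs'),
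\end{equation}
with $T_{L,L'}=0$ if $L<0$ or $L'<0$. Writing $[z]=(z,z^2/2,z^3/3,\dots)$, introduce the shifts
\begin{align*}
S_\alpha:&\quad \bt^{(\alpha)}\to\bt^{(\alpha)}-[z^{-1}],\quad \bt'^{(\alpha)}\to\bt'^{(\alpha)}+[z^{-1}],\\
\bar S_\alpha:&\quad \bar\bt^{(\alpha)}\to\bar\bt^{(\alpha)}-[z],\quad \bar\bt'^{(\alpha)}\to\bar\bt'^{(\alpha)}+[z],\quad n_\alpha\to n_\alpha+1,\quad n'_\alpha\to n'_\alpha-1.
\end{align*}
The coefficient of $z^{-1}$ is denoted $\res$.

\begin{theorem}\label{th1}
In case (I), $\tau_N$ has the $(a+b)$-component fermionic representation (\ref{vev}) and the Schur function expansion (\ref{schur}). For all integers $N,N'$,
\begin{multline}\label{bil}
\res\,\frac{\rho_1(z)}{\rho_1'(z)}\Big(z^{N-N'-1}S_1+(-1)^{N+N'}\bar S_1\Big)T_{N,N'+1}\\
=\res\,\frac{\rho_2'(z)}{\rho_2(z)}\Big(z^{N'-N-1}S_2^{-1}+(-1)^{N+N'}\bar S_2^{-1}\Big)T_{N+1,N'}.
\end{multline}
Conversely, every solution of (\ref{bil}) in formal power series, with $\tau_0=1$ and $\tau_N=0$ for $N<0$, has the form (\ref{Z}) for a unique linear functional $\int\cdot\,d\mu$ on $\mathbb C[x^{\pm1},y^{\pm1}]$.
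\end{theorem}

For $a=b=1$ the operators in (\ref{T}) disappear. Then (\ref{bil}) is the bilinear identity of the two-component TL hierarchy, with the elementary prefactor in (\ref{vev}) removed. For other exponents the order of the equations grows with $N$, and one may ask whether some better hierarchy avoids this. Our main result, proved in Section \ref{sec3}, is that none does.

Put $\bar\bt=0$ and $n_1=n_2=0$, and give $t_k^{(\alpha)}$ the weight $k$. The \emph{order} of a derivative is the weight of the corresponding monomial, so that the KP equation has order $4$. Fix $r\ge0$ and $N\ge1$. A \emph{universal equation} of order at most $d$ is a nonzero polynomial in the derivatives of order at most $d$ of $Z_N,\dots,Z_{N+r}$ which vanishes at $\bt=0$ for every finitely supported positive measure $\mu$. Its degree is unrestricted, and it may depend on $N$ in any way. Let $d_r(N)$ be the least order of such an equation.

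Let $\sigma$ be the number of sequences of times, so $\sigma=2$ in cases (I), (II) and $\sigma=1$ in case (III). Let $P_\sigma(d)$ be the number of monomials of weight at most $d$ in these times. The \emph{classical} exponents are $a=b=1$ in (I), $\beta=2$ in (II), and $\beta=1,2,4$ in (III).

\begin{theorem}\label{th2}
Suppose the exponents are not classical, and let $r\ge0$.
\begin{enumerate}
\item[(i)] If $d\ge1$ and $N\ge(r+1)P_\sigma(d+1)$, there is no universal equation of order at most $d$. That is, the derivatives of order at most $d$ of $Z_N,\dots,Z_{N+r}$ are algebraically independent functions of $\mu$.
\item[(ii)] If $a$ is an integer, then
\[
\frac{3}{2\sigma\pi^2}\le\liminf_{N\to\infty}\frac{d_r(N)}{\log^2N}\le\limsup_{N\to\infty}\frac{d_r(N)}{\log^2N}\le\frac{6}{\sigma\pi^2}.
\]
In case (III) with $\beta$ even, $d_r(N)\sim\frac{3}{2\pi^2}\log^2N$.
\item[(iii)] If $a$ is not an integer, then $d_r(N)=N+1$.
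\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
The sequence $d_r(N)$ is bounded for some $r$ if and only if the exponents are classical.
\end{corollary}

The construction of \cite{HO1} was carried over to chains of matrices in \cite{HO2}, still with first powers of the Vandermonde determinants. For $a=b$, a representation by Grassmann variables with $2a$ components is due to \v Samaj and Percus \cite{SP}. Luque and Thibon \cite{LT} evaluated integrals of products of determinants as hyperdeterminants. Formulae (\ref{vev}) and (\ref{schur}) are direct combinations of these ideas with \cite{HO1}. The new part of Theorem \ref{th1} is (\ref{bil}) and its converse for $(a,b)\ne(1,1)$; the residue argument is modelled on the biorthogonality argument for $a=b=1$ in \cite{AvM1}.

The equations for $\beta=1,4$ on the line are those of the Pfaff lattice \cite{AvM2}. It is well known that the usual hierarchies fail for general $\beta$, and finding a replacement is a long-standing problem (see \cite{Mor}). Bourgine and Garbali \cite{BG} constructed a deformed TL hierarchy, whose equations couple a family of different $\tau$-functions. Rumanov \cite{Rum} found Lax pairs at even $\beta$ for special Painlev\'e-type problems. Most recently, Sinclair \cite{S1,S2} proposed bilinear residue identities for case (III) with $\beta=L^2$, $L$ even. In \cite{S1} the partition function is described as a KP $\tau$-function in rescaled times. By Theorem \ref{th2}(i), for $L\ge4$ and general weights this cannot hold in the literal sense. Indeed $P_1(5)=19$, so for $\beta\ne1,2,4$ and $N\ge19$ the function $Z_N$ satisfies no universal equation of order $4$ at all. We know of no earlier result that excludes all equations of bounded order.

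\begin{remark}
An equation valid for all smooth compactly supported densities is valid for finitely supported measures, by a weak limit. Coefficients depending on $\bt$ give nothing more, since $e^V$ can be absorbed into $\mu$. Equations for $\log Z_N$ or for ratios $Z_{N+1}/Z_N$ are covered by clearing denominators.
\end{remark}

\subsection{Multi-component fermions}

We use the conventions of \cite{HO1,HO2}, with components $\gamma=1,\dots,a+b$. The only nonzero anticommutators are $[f_k^{(\gamma)},\bar f_k^{(\gamma)}]_+=1$, and
\[
f^{(\gamma)}(x)=\sum_kf_k^{(\gamma)}x^k,\qquad \bar f^{(\gamma)}(y)=\sum_k\bar f^{(\gamma)}_ky^{-k-1},\qquad H_k^{(\gamma)}=\sum_if_i^{(\gamma)}\bar f^{(\gamma)}_{i+k}\quad(k\ne0).
\]
The charged vacua are $\langle\mathbf n|$ and $|\mathbf n\rangle$, with $\mathbf n\in\mathbb Z^{a+b}$. Expectation values factorize over the components, up to the sign produced by reordering. For a single component one has (see \cite{HO1})
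\begin{multline}\label{one}
\langle n+N|e^{\sum t_kH_k}f(x_1)\cdots f(x_L)e^{-\sum\bar t_kH_{-k}}|n\rangle\\
=\pm\delta_{LN}\,e^{-\sum kt_k\bar t_k}\Delta_N(x)\prod_{i=1}^Nx_i^ne^{V(x_i,\bt)+V(x_i^{-1},\bar\bt)},
\end{multline}
where the sign depends only on $N$ and $n$. The same formula holds if, on the left, $f$ is replaced by $\bar f$ and the signs of the charges and of all $H_k$ are reversed.

\section{Fermionic representation for $Z_N$ and the bilinear hierarchy}\label{sec2}

\subsection{Fermionic representation and Schur function expansions}

Let
\[
A=\int f^{(1)}(x)\cdots f^{(a)}(x)\,\bar f^{(a+1)}(y)\cdots\bar f^{(a+b)}(y)\,d\mu(x,y).
\]
Put $\mathcal H_k^{(1)}=\frac1a\sum_{\gamma\le a}H_k^{(\gamma)}$ and $\mathcal H_k^{(2)}=-\frac1b\sum_{\gamma>a}H_k^{(\gamma)}$. Let $\mathbf n=(n_1,0,\dots,0,-n_2)$, and let $\mathbf e$ consist of $a$ entries $1$ followed by $b$ entries $-1$. Then
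\begin{equation}\label{vev}
\langle\mathbf n+N\mathbf e|\,e^{\sum t_k^{(\alpha)}\mathcal H_k^{(\alpha)}}e^Ae^{-\sum\bar t_k^{(\alpha)}\mathcal H_{-k}^{(\alpha)}}|\mathbf n\rangle
=\pm e^{-\sum_kk\left(t_k^{(1)}\bar t_k^{(1)}/a+t_k^{(2)}\bar t_k^{(2)}/b\right)}\,\tau_N(\bs),
\end{equation}
with a sign independent of $\mu$ and of the times. Indeed, charge conservation selects the term $A^N/N!$. We then apply (\ref{one}) to the first $a$ components with times $\bt^{(1)}/a$, $\bar\bt^{(1)}/a$, and to the others with times $\bt^{(2)}/b$, $\bar\bt^{(2)}/b$.

For an array with $p=a+b$ indices running from $1$ to $N$, Cayley's hyperdeterminant is
\[
\Det M=\frac1{N!}\sum_{\pi_1,\dots,\pi_p\in S_N}\sgn(\pi_1\cdots\pi_p)\prod_{i=1}^NM_{\pi_1(i),\dots,\pi_p(i)}.
\]
Let $B_{ik}=\int x^iy^k\rho_1(x)\rho_2(y)\,d\mu$, evaluated at $\bt=0$. Then
\begin{equation}\label{schur}
\tau_N=\sum_{\ell(\lambda),\ell(\nu)\le N}\Det\big(B_{\lambda_{i_1}+aN-i_1-\dots-i_a,\ \nu_{j_1}+bN-j_1-\dots-j_b}\big)\,s_\lambda(\bt^{(1)})s_\nu(\bt^{(2)}).
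\end{equation}
To obtain this, use the Cauchy identity $\prod_ie^{V(x_i,\bt^{(1)})}=\sum_\lambda s_\lambda(x)s_\lambda(\bt^{(1)})$ together with
\[
\Delta_N(x)^as_\lambda(x)=\det(x_i^{\lambda_j+N-j})\det(x_i^{N-j})^{a-1}.
\]
Do the same for $y$, expand the $p$ determinants, and integrate term by term.

\subsection{The bilinear identity}

We now prove (\ref{bil}). Write $\tau_L(\bs)\tau_{L'}(\bs')$ as an integral over $L$ points $(x_i,y_i)$ and $L'$ points $(x_j',y_j')$. The operator $D_k^{(1)}$ inserts $\sum_ix_i^k-\sum_jx_j'^k$ in the integrand. By the factorization formula for Schur functions of a difference of alphabets \cite[I.3, Ex.~23]{Mac}, the operator $s_{L\times L'}(\tilde D^{(1)})$ therefore inserts $\prod_{i,j}(x_i-x_j')$. The same applies to $y$, so
\begin{equation}\label{Tint}
T_{L,L'}=\frac1{L!\,L'!}\int\Phi\;\Delta_L(x)\Delta_L(y)\Delta_{L'}(x')\Delta_{L'}(y')\prod_{i=1}^Ld\mu_{\bs}(x_i,y_i)\prod_{j=1}^{L'}d\mu_{\bs'}(x'_j,y'_j),
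\end{equation}
where $d\mu_\bs=\rho_1\rho_2\,d\mu$ and
\[
\Phi=\Delta_{L+L'}(x,x')^{a-1}\Delta_{L+L'}(y,y')^{b-1}.
\]
Since $a+b$ is even, $\Phi$ is symmetric in all $L+L'$ points. In particular, it does not depend on which points are primed.

Let $N,N'\ge0$. Applied to $T_{N,N'+1}$, the operators $z^{N-N'-1}S_1$ and $(-1)^{N+N'+1}\bar S_1$ insert the expansions, at $\infty$ and at $0$ respectively, of
\[
\prod_{i=1}^N(z-x_i)\Big/\prod_{j=1}^{N'+1}(z-x_j').
\]
At each order in the times, $\rho_1/\rho_1'$ is a Laurent polynomial in $z$. So the left side of (\ref{bil}) inserts the sum of the residues at the points $x_j'$. We may compute it for distinct $x_j'$, since the result is an identity between Laurent polynomials.

The $N'+1$ residues contribute equally. Call the selected point $(x_0,y_0)$ and list it first among the primed points. The denominator of the residue cancels the factors of $\Delta_{N'+1}(x')$ that contain $x_0$, and we obtain
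\begin{multline}\label{common}
\frac1{N!\,N'!}\int\Phi\;\Delta_N(x)\Delta_N(y)\Delta_{N'}(x')\Delta_{N'}(y')\prod_{i=1}^N(x_0-x_i)\prod_{j=1}^{N'}(y_0-y_j')\\
\times\rho_1(x_0)\rho_2'(y_0)\,d\mu(x_0,y_0)\prod_{i=1}^Nd\mu_\bs(x_i,y_i)\prod_{j=1}^{N'}d\mu_{\bs'}(x_j',y_j').
\end{multline}
In the same way, the right side of (\ref{bil}) inserts in $T_{N+1,N'}$ the sum of the residues of
\[
\frac{\rho_2'(z)}{\rho_2(z)}\prod_{j=1}^{N'}(z-y_j')\Big/\prod_{i=1}^{N+1}(z-y_i)
\]
at the points $y_i$. By the symmetry of $\Phi$, this gives (\ref{common}) again. If $N<0$ or $N'<0$, each side vanishes, either by definition or because there are no poles. This proves (\ref{bil}). The argument is algebraic, so it applies to any linear functional in place of $\mu$.

For example, take $N'=N-1$, $n'_\alpha=n_\alpha$ and $\bar\bt'=\bar\bt$, apply $-D_1^{(2)}$, and set $\bt'=\bt$. This gives
\begin{equation}\label{toda}
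D_1^{(1)}D_1^{(2)}\,T_{N,N}=2\,T_{N+1,N-1}\qquad\text{at }\bs'=\bs,
\end{equation}
which for $a=b=1$ is the two-dimensional Toda equation.

\subsection{The converse}

Let $\{\tau_N\}$ be a solution as in Theorem \ref{th1}, and let $E_\alpha$ raise $n_\alpha$ by one. In (\ref{bil}) put $\bt'=\bt$ and $\bar\bt'=\bar\bt$, so that $\rho_\alpha/\rho_\alpha'$ is an arbitrary power of $z$. The choices $(N,N')=(1,-1)$ and $(-1,1)$ give
\[
z\,\tau_1(\bt^{(\alpha)}-[z^{-1}])+E_\alpha\tau_1(\bar\bt^{(\alpha)}-[z])=0,\qquad\alpha=1,2.
\]
Comparing powers of $z$, we find
\[
\tau_1(\bt^{(\alpha)}-[z^{-1}])=(1-z^{-1}E_\alpha)\tau_1,\qquad
\tau_1(\bar\bt^{(\alpha)}-[z])=(1-zE_\alpha^{-1})\tau_1.
\]
All operators here commute, so we may take logarithms. Thus $\partial\tau_1/\partial t_k^{(\alpha)}=E_\alpha^k\tau_1$ and $\partial\tau_1/\partial\bar t_k^{(\alpha)}=E_\alpha^{-k}\tau_1$. It follows that $\tau_1=\int\rho_1\rho_2\,d\mu$, where $\int x^{n_1}y^{n_2}d\mu$ is necessarily the value of $\tau_1$ at zero times.

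Now take $N\ge1$, $N'=0$ and $n_2'=n_2+N$. The right side of (\ref{bil}) equals $\tau_{N+1}(\bs)$, and the left side involves only $\tau_N$ and $\tau_1$. Hence $\tau_1$ determines the solution, which must coincide with (\ref{Z}). This completes the proof of Theorem \ref{th1}.

\section{Algebraic independence of the perturbation coefficients}\label{sec3}

Write $\omega=(x,y)$ for a point and $V(\omega)=V(x,\bt^{(1)})+V(y,\bt^{(2)})$, omitting $y$ in case (III). Let $K(\omega,\omega')$ be the pair interaction: it is $(x-x')^a(y-y')^b$ in case (I), and $|x-x'|^\beta$ otherwise. Put $K_\omega=K(\omega,\cdot)$. For a measure $\mu=\sum_{\omega\in\Sigma}w_\omega\delta_\omega$ with $\Sigma$ finite,
\begin{equation}\label{atomic}
\tau_n(\mu)=\sum_{S\subset\Sigma,\ |S|=n}\Pi(S)\prod_{\omega\in S}w_\omega e^{V(\omega)},
\end{equation}
where $\Pi(S)$ is the product of $K$ over the pairs in $S$. Consequently
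\begin{equation}\label{insert}
\tau_{n+1}(\mu+w\delta_\omega)=\tau_{n+1}(\mu)+w\,e^{V(\omega)}\tau_n(K_\omega\mu),\qquad n\in\mathbb Z.
\end{equation}

By (\ref{atomic}), a universal equation is a polynomial identity in the masses $w_\omega$. We may therefore let $\mu$ range over all finitely supported \emph{complex} measures. In case (II) with integer $a$, the identity is also polynomial in the coordinates $z,\bar z$, which may then be treated as independent. So this case is equivalent to (I) with $a=b$.

Until Section \ref{nonint} we may thus assume one of the following:
\begin{equation}\label{cases}
\text{case (I) with }a\ge2,\ b\ge1;\qquad\text{case (III) with }a=\beta\in\{3,5,6,7,\dots\}.
\end{equation}

The proof has three steps. The possible Taylor expansions of $\tau_n$ to a given order form algebraic varieties which increase with $n$, and so two consecutive ones coincide. Inserting two nearby atoms shows that this common variety is invariant under certain modes of a vertex operator. For non-classical exponents, these modes generate a Lie algebra that is too large to preserve any equation.

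\subsection{An increasing sequence of varieties}

Put $\btau_n(\mu)=(\tau_n(\mu),\dots,\tau_{n+r}(\mu))\in\mathbb C[[\bt]]^{r+1}$ for $n\ge0$, and use the same notation for $n=-1$. Let $J_e$ be the quotient of $\mathbb C[[\bt]]^{r+1}$ by the terms of weight greater than $e$, so that $\dim J_e=(r+1)P_\sigma(e)$. Let $\PP_e$ be the ring of polynomial functions on $J_e$, and $\PP=\bigcup_e\PP_e$. The \emph{degree} of an element of $\PP$ means its ordinary degree in the Taylor coefficients.

Let $I_n\subset\PP$ be the ideal spanned by the homogeneous polynomials that vanish at $\btau_n(\mu)$ for all $\mu$. It is prime. Indeed, suppose that $F(\btau_n(\mu_0))\ne0$ and $G(\btau_n(\mu_1))\ne0$. Along the line of measures through $\mu_0$ and $\mu_1$, both $F$ and $G$ are nonzero polynomials, and hence so is $FG$. The zero set $X_n^e\subset J_e$ of $I_n\cap\PP_e$ is therefore irreducible. It is the Zariski closure of the cone over the truncations of the $\btau_n(\mu)$.

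\begin{lemma}\label{chain}
(1) If $F\in\PP$ vanishes at all $\btau_{n+1}(\mu)$, its homogeneous part of highest degree vanishes at all $e^{V(\omega)}\btau_n(\mu)$. In particular $e^{V(\omega)}X_n^e\subset X_{n+1}^e$, and $X_n^e\subset X^e_{n+1}$.

(2) For each $e$ there is an $n<\dim J_e$ with $X_n^e=X_{n+1}^e$. This variety is invariant under multiplication by $e^{\pm V(\omega)}$ for every $\omega$.
\end{lemma}

\begin{proof}
If $K_\omega$ has no zero on the support of $\mu$, then (\ref{insert}) gives
\[
\btau_{n+1}(\mu/K_\omega+w\delta_\omega)=\btau_{n+1}(\mu/K_\omega)+w\,e^{V(\omega)}\btau_n(\mu).
\]
Apply $F$ and take the coefficient of $w^{\deg F}$. The result extends to all $\omega$ by continuity, and $\omega=0$ gives the last inclusion in (1).

For (2), the dimensions of the increasing irreducible varieties $X_n^e$ lie between $1$ and $\dim J_e$. So two consecutive ones coincide for some $n<\dim J_e$. The invertible linear map $e^{V(\omega)}$ sends this variety into itself, and hence onto itself.
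\end{proof}

(The dimension argument is the familiar one for groups generated by irreducible subvarieties.) From now on we fix $d\ge1$, and choose $n$ as in Lemma \ref{chain}(2) for $e=d+1$.

\subsection{Insertion of two nearby atoms}

Define operators on $\mathbb C[[\bt]]^{r+1}$ by
\[
h_{-k}=kt_k^{(1)},\qquad h_k=a\,\partial/\partial t_k^{(1)}\qquad(k>0),
\]
and let $h_0$ act by the scalar $a(n+q)$ on the component with index $q=0,\dots,r$. Then $[h_k,h_l]=ak\,\delta_{k+l,0}$. Put $h(x)=\sum_kh_kx^{-k}$ and $h''=(x\partial_x)^2h$. Normal ordering places the $h_k$ with $k>0$ on the right. The mode $(\cdot)_k$ of a field is its coefficient of $x^{-k}$, and it lowers weights by $k$. In case (I), define $\tilde h(y)$ in the same way from $\bt^{(2)}$ and $b$. Let
\[
L_k=\tfrac12(\no{h^2})_k,\qquad W_k=\tfrac13(\no{h^3})_k,\qquad M=(\no{h^4}+\no{hh''})_0.
\]

An operator $O$ that lowers weights by $k$ defines a derivation of $\PP$ by
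\[
(\widehat OF)(\btau)=dF_{\btau}(O\btau).
\]
This derivation preserves degrees and maps $\PP_e$ into $\PP_{e+\max(k,0)}$. The map $O\mapsto\widehat O$ respects commutators up to sign.

\begin{lemma}\label{modes}
Let $O$ be one of $h_k$, $L_k$, $W_k$, $M$ or, in case (I), $h_k\tilde h_l$. Then $\widehat O(I_n\cap\PP_{d+1})\subset I_n$.
\end{lemma}

\begin{proof}
Let $F\in I_n\cap\PP_{d+1}$ be homogeneous of degree $m$. Fix $\mu$ and write $\btau=\btau_n(\mu)$. Take $\omega=(x,y)$ with coordinates larger in modulus than those of all atoms of $\mu$, and put $\omega'=(xe^u,ye^v)$ with $u,v$ small. In case (III), take $x>0$ and $u$ real. Applying (\ref{insert}) twice gives
\[
e^{-V(\omega)}\btau_{n+1}(\mu/K_\omega+w\delta_\omega+w'\delta_{\omega'})=U+w\btau+w'C+ww'K(\omega,\omega')\,Y,
\]
where $U=e^{-V(\omega)}\btau_{n+1}(\mu/K_\omega)$ and
\[
C=e^{V(\omega')-V(\omega)}\btau_n(K_{\omega'}\mu/K_\omega),\qquad Y=e^{V(\omega')}\btau_{n-1}(K_{\omega'}\mu).
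\]
By Lemma \ref{chain}(2), $F$ vanishes on this vector for all $w,w'$. The coefficient of $w^{m-1}w'$ yields
\begin{equation}\label{key}
dF_{\btau}(C)=-K(\omega,\omega')\,d^2F_{\btau}(U,Y).
\end{equation}
Both $\varphi=dF_{\btau}(C)$ and $\psi=d^2F_{\btau}(U,Y)$ are analytic in $(u,v)$ near $0$. We claim that the coefficients of $1,u,\dots,u^4$ in $\varphi$ vanish, and in case (I) also that of $uv$.
\begin{itemize}
\item In case (I), $K(\omega,\omega')$ is divisible by $u^av^b$, with $a\ge2$ and $b\ge1$.
\item In case (III) with $\beta\ge5$, we have $K(\omega,\omega')=O(|u|^5)$.
\item If $\beta=3$, then (\ref{key}) reads $\varphi=-x^3(e^u-1)^3\psi$ for $u>0$, and $\varphi=x^3(e^u-1)^3\psi$ for $u<0$. By analyticity both hold for all small $u$, so $\varphi=0$.
\end{itemize}

It remains to identify these coefficients. For $n+q$ points $x_i$,
\[
\prod_i\Big(\frac{xe^u-x_i}{x-x_i}\Big)^a=\exp\Big(a(n+q)u+a\sum_{k\ge1}\frac{1-e^{-ku}}{k\,x^k}\sum_ix_i^k\Big).
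\]
Hence $C=\Gamma(x,u)\tilde\Gamma(y,v)\btau$, where
\[
\Gamma(x,u)=\no{\exp\int_0^uh(xe^s)\,ds}
\]
and $\tilde\Gamma$ is formed likewise from $\tilde h$ (it is omitted in case (III)). The operator $\Gamma$ is a normally ordered ratio of two of the vertex operators used for $\beta$-integrals in \cite{AvM2}.

Each Taylor coefficient of $\varphi$ in $(u,v)$ is a Laurent series in $x,y$, with finitely many positive powers, which converges for large $x,y$. If it vanishes, it vanishes mode by mode. The coefficient of $uv$ gives the assertion for $h_k\tilde h_l$.

Now put $v=0$. Replacing $x$ by $xe^{-u/2}$ multiplies each mode by a scalar power series in $u$, which preserves vanishing modulo $u^5$. Moreover
\begin{align*}
\Gamma(xe^{-u/2},u)&=\no{\exp\big(uh+\tfrac{u^3}{24}h''+O(u^5)\big)}\\
&=1+uh+\tfrac{u^2}2\no{h^2}+u^3\big(\tfrac16\no{h^3}+\tfrac1{24}h''\big)+\tfrac{u^4}{24}\big(\no{h^4}+\no{hh''}\big)+O(u^5).
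\end{align*}
The coefficients of $u,\dots,u^4$ give the assertion for $h_k$, $L_k$, $W_k$ and $M$ in turn.
\end{proof}

\subsection{The Lie algebra of symmetries}

Put $I=I_n\cap\PP_d$, and let $\g$ be the Lie algebra of all $O\in\mathrm{End}(J_d)$ with $\widehat OI\subset I$.

\begin{lemma}\label{mult}
Let $\pi_q$ be the projection onto the component with index $q$. For every monomial $g(\bt)\ne1$ and every $q$, the multiplication operator $g\pi_q$ belongs to $\g$.
\end{lemma}

\begin{proof}
Those operators in Lemma \ref{modes} that do not lower weights belong to $\g$. So does $[W_1,W_{-1}]$. Indeed, for $F\in I$ both $\widehat W_{\pm1}F$ lie in $I_n\cap\PP_{d+1}$, so Lemma \ref{modes} can be applied a second time, and the commutator preserves weights. In Appendix \ref{app} we show that
\begin{equation}\label{comm}
[W_1,W_{-1}]=a\,(\no{h^4})_0+2a^2Q,\qquad Q=\sum_{k>0}k^2h_{-k}h_k.
\end{equation}
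Since $M=(\no{h^4})_0+2Q$, it follows that
\begin{equation}\label{defect}
[W_1,W_{-1}]-aM=2a(a-1)\,Q.
\end{equation}
As $a\ge2$, we conclude that $Q\in\g$.

The operator $Q$ is diagonal on monomials. Hence $\g$ contains the components of each of its elements in the eigenspaces of $\ad Q$. These are found from $[Q,h_{-k}]=ak^3h_{-k}$, $k\in\mathbb Z$. The terms of $L_{-1}=\sum_{k\ge0}h_{-k-1}h_k$ have the distinct eigenvalues $a((k+1)^3-k^3)$. Writing $t_k=t_k^{(1)}$ and $\partial_k=\partial/\partial t_k$, we obtain
\[
t_{k+1}\partial_k\in\g\qquad(k\ge1).
\]
Next,
\[
W_0=\sum_{i,j>0}h_{-i}h_{-j}h_{i+j}+\sum_{i,j>0}h_{-i-j}h_ih_j+\Big(2h_0\sum_{k>0}h_{-k}h_k+\tfrac13h_0^3\Big).
\]
The eigenvalues occurring in these three parts are negative, positive and zero respectively. So $\g$ contains the vector field $\xi=\sum_{i,j>0}ij\,t_it_j\partial_{i+j}$, and also the third part, which we call $\Theta$.

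Consider the polynomials $g$ such that multiplication by $g$ lies in $\g$. They include all $t_l$, and they form a space stable under every vector field in $\g$, since $[\eta,g]=\eta(g)$ for a vector field $\eta$.

The field $\xi$ preserves weight, adds one factor to a monomial, and has positive coefficients. The only monomials it annihilates are the powers of $t_1$. Hence $\xi^{l-1}(t_l)$ is a positive multiple of $t_1^l$. From $t_1^l$, the fields $t_{k+1}\partial_k$ produce a nonzero multiple of every monomial in $\bt^{(1)}$ with $l$ factors. In case (I), the fields $h_k\tilde h_{-k}=ak\,t_k^{(2)}\partial_k$ then produce every nonconstant monomial in $\bt^{(1)},\bt^{(2)}$.

Finally, if $g$ has weight $l>0$, then $(\ad\Theta)^jg=(2al)^jh_0^jg$ for all $j\ge0$. The values of $h_0$ on the $r+1$ components are distinct, so each $\pi_q$ is a polynomial in $h_0$. Thus $g\pi_q\in\g$.
\end{proof}

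\begin{proof}[Proof of Theorem \ref{th2}(i) under assumption (\ref{cases})]
Let $c_{q,g}$ be the coordinate on $J_d$ that gives the coefficient of the monomial $g$ in component $q$. No $c_{q,1}$ belongs to $I$, as one sees from a measure with $n+q$ generic atoms. So on a dense open subset of $X_n^d$ all components are invertible truncated series. At such a point $\btau$, the vectors $g\pi_q\btau$ with $g\ne1$ span all elements of $J_d$ with zero constant terms. Lemma \ref{mult} therefore gives
\begin{equation}\label{partial}
F\in I,\quad g\ne1\quad\Longrightarrow\quad\partial F/\partial c_{q,g}\in I.
\end{equation}

Suppose that $I\ne0$, and let $F\in I$ be nonzero and homogeneous of least degree. By (\ref{partial}), $F$ depends only on the $c_{q,1}$. Lemma \ref{modes} and $d\ge1$ then show that
\[
\widehat h_1F=a\sum_qc_{q,t_1}\,\partial F/\partial c_{q,1}
\]
lies in $I$. Applying (\ref{partial}) to this polynomial gives $\partial F/\partial c_{q,1}\in I$ for all $q$. By minimality these derivatives vanish, so $F$ is a nonzero constant, which is impossible. Thus $X_n^d=J_d$.

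If $N\ge(r+1)P_\sigma(d+1)$, then $N-1\ge n$, so $X_{N-1}^d=J_d$. By Lemma \ref{chain}(1), the highest homogeneous part of a universal equation of order at most $d$ would vanish on $J_d$. Hence there is no such equation.
\end{proof}

\begin{remark}
The classical exponents are exactly those at which this argument stops. For $\beta=2$ and $\beta=4$ on the line, (\ref{key}) does not control the coefficient of $u^4$. For $\beta=1$ on the line, and for $a=b=1$, it does, but the right side of (\ref{defect}) is zero.
\end{remark}

\subsection{The least order of a universal equation}

We prove Theorem \ref{th2}(ii). The number $p(k)$ of partitions of $k$ satisfies $\log p(k)\sim\pi\sqrt{2k/3}$ \cite{HR}. Summing, and convolving when $\sigma=2$, we get
\begin{equation}\label{HR}
\log P_\sigma(d)\sim\pi\sqrt{2\sigma d/3}.
\end{equation}
By part (i), $N<(r+1)P_\sigma(d_r(N)+1)$ for large $N$. This gives the lower bound.

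For the upper bound we count parameters. Each of the $P_\sigma(d)$ derivatives of order at most $d$ of $\tau_N$ is an integral of the interaction times a symmetric polynomial of degree at most $d$.

In case (I), these integrals are polynomials in the $O((N+d)^2)$ bimoments $\int x^iy^kd\mu$ with $0\le i\le aN+d$ and $0\le k\le bN+d$.

In case (III) with $\beta$ odd, they are integrals of antisymmetric polynomials over $x_1>\dots>x_N$. These polynomials are linear combinations of alternants $\det(x_i^{k_j})$ with $k_j\le\beta N+d$. By de Bruijn's formula \cite{dB}, the integral of an alternant is a Pfaffian whose entries are among the $O((N+d)^2)$ quantities
\[
\iint\sgn(x-x')\,x^ix'^k\,d\mu(x)\,d\mu(x'),\qquad\int x^id\mu(x),\qquad 0\le i,k\le\beta N+d.
\]

In case (III) with $\beta$ even, the $O(N+d)$ ordinary moments of degree at most $\beta N+d$ suffice.

Polynomials that outnumber their variables are algebraically dependent. By (\ref{HR}), for any $\varepsilon>0$ and large $N$ this happens at $d=\lceil(1+\varepsilon)\frac6{\sigma\pi^2}\log^2N\rceil$ in the first two cases. In the third it happens at $d=\lceil(1+\varepsilon)\frac3{2\pi^2}\log^2N\rceil$. This proves (ii).

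\subsection{Non-integer exponents}\label{nonint}

Now let $a\notin\mathbb Z$, in case (II) or (III). By (\ref{atomic}), the coefficient of $s_\lambda(\bt^{(1)})s_\nu(\bt^{(2)})$ in $\tau_n$ is
\[
\kappa_{n\lambda\nu}(\mu)=\sum_{|S|=n}w_S\,\Pi(S)\,s_\lambda(x_S)s_\nu(y_S),\qquad w_S=\prod_{\omega\in S}w_\omega,
\]
where $\nu$ is empty in case (III). It vanishes if $\lambda$ or $\nu$ has length greater than $n$. Taking $n=N$ and $\lambda=(1^{N+1})$ gives $d_r(N)\le N+1$. We show that all the remaining coefficients with $n\ge1$ are algebraically independent. This implies (iii). It also implies (i) for these exponents, since $P_\sigma(d+1)\ge d$.

Let $F$ be a nonzero relation of least degree among them. Then some partial derivative of $F$ is nonzero at some $\mu$. This remains true if we enlarge the support $\Sigma$ by any finite set, with sufficiently small nonzero masses. Differentiating the relation in the direction $\delta_\omega$ gives
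\begin{equation}\label{mono}
\sum_{S\subset\Sigma}w_S\,\Pi(S)\,G_{|S|+1}(S,\omega)\prod_{\omega'\in S}K(\omega,\omega')=0,\qquad
G_n=\sum_{\lambda,\nu}\frac{\partial F}{\partial\kappa_{n\lambda\nu}}(\mu)\,s_\lambda(x)s_\nu(y).
\end{equation}
Here $G_n$ is a polynomial in $n$ points. Its degree, and the range of $n$ for which it can be nonzero, are bounded in terms of $F$ alone.

Continue (\ref{mono}) analytically in $x$ from a small open set away from $\Sigma$. In case (II), first treat $x=z$ and $y=\bar z$ as independent variables, and keep $y$ fixed. When $x$ circles the first coordinate of $\omega'\in\Sigma$, the term indexed by $S$ is multiplied by $e^{2\pi ia}\ne1$ if $\omega'\in S$, and is unchanged otherwise. Different terms thus have different monodromy characters, and each must vanish. Since $w_S\Pi(S)\ne0$, we get $G_n(S,\omega)=0$ for all $\omega$ and all $S\subset\Sigma$ with $n-1$ elements.

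Choose $\Sigma$ to contain sufficiently many disjoint subsets, each having the property that a polynomial of the relevant degree which vanishes on it is zero. Letting each argument of $G_n$ range over a different subset gives $G_n=0$ for all $n$. Schur polynomials of length at most $n$ in $n$ variables are linearly independent, so all partial derivatives of $F$ vanish at $\mu$. This contradiction completes the proof of Theorem \ref{th2}.

\subsection{The classical exponents}

To deduce Corollary \ref{cor}, it remains to exhibit equations of bounded order in the classical cases. For $a=b=1$ we have (\ref{toda}). Taking $\mu$ supported on $y=\bar x$ or on $y=x$ covers $\beta=2$ in cases (II) and (III).

For $\beta=1$ and even $N$, the Pfaff--KP equation \cite{AvM2} reads
\[
(\partial_1^4+3\partial_2^2-4\partial_1\partial_3)\log\tau_N+6(\partial_1^2\log\tau_N)^2=12\,\tau_{N-2}\tau_{N+2}/\tau_N^2.
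\]
For $\beta=4$ it holds for all $N$, with $\partial_k$ replaced by $2\partial_k$ and $N\pm2$ by $N\pm1$. These are identities between Pfaffians of skew moment matrices, and so they hold for every $\mu$. Hence $d_5(N)\le4$ in all classical cases.

\section{Summary and further related work}

The fermionic representation, the double Schur function expansion and the bilinear hierarchy of \cite{HO1} extend to all positive integer exponents of equal parity, and the hierarchy characterizes the integrals. The existence of equations whose order is independent of $N$ does not extend. It singles out $a=b=1$ among two-matrix integrals, $\beta=2$ in the plane, and Dyson's three values on the line.

Three limitations should be noted. Except for even $\beta$ on the line, the constants in Theorem \ref{th2}(ii) differ by a factor of four. We do not claim that (\ref{bil}) has the least possible order among bilinear equations. Finally, Theorem \ref{th2} concerns equations in $\bt$ and $N$ that hold for all measures. It does not address equations that also involve $\bar\bt$ or shifts of $n_1,n_2$, nor equations for particular weights, such as the Virasoro constraints \cite{AvM2} or the systems of \cite{Rum}.

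\appendix
\section{Appendix: derivation of formula (\ref{comm})}\label{app}

This is a standard free-field computation. Regard normally ordered operators $O,O'$ as expressions in commuting symbols $h_k$. Wick's theorem states that
\[
OO'=\sum_{l\ge0}\frac{a^l}{l!}\sum_{k_1,\dots,k_l>0}k_1\cdots k_l\;\no{\frac{\partial^lO}{\partial h_{k_1}\cdots\partial h_{k_l}}\,\frac{\partial^lO'}{\partial h_{-k_1}\cdots\partial h_{-k_l}}}\,.
\]
All sums below are finite when applied to a polynomial in $\bt$. We have
\[
\partial W_m/\partial h_k=2L_{m-k},\qquad\partial^2W_m/\partial h_k\partial h_{k'}=2h_{m-k-k'}.
\]
In $[W_1,W_{-1}]$ the terms with $l=0$ cancel. Those with $l=1$ give
\[
4a\sum_{k\in\mathbb Z}k\,\no{L_{1-k}L_{k-1}}=4a\sum_{j\in\mathbb Z}(j+1)\no{L_{-j}L_j}=4a\sum_{j\in\mathbb Z}\no{L_{-j}L_j}=a\,(\no{h^4})_0,
\]
where the normal ordering applies to all four factors $h$. The terms with $l=2$ give
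\[
2a^2\sum_{k,k'>0}kk'\big(h_{1-k-k'}h_{k+k'-1}-h_{-1-k-k'}h_{k+k'+1}\big).
\]
The sum of $kk'$ over $k+k'=m$ is $\theta(m)=(m^3-m)/6$ for $m\ge0$, and $\theta(j+1)-\theta(j-1)=j^2$. So this expression equals $2a^2\sum_{j>0}j^2h_{-j}h_j=2a^2Q$. A term with $l=3$ would require three positive integers with sum $\pm1$, so there is none. This proves (\ref{comm}).

\end{document}
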